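\documentclass[reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Comp{{\mathrm{c}}}
\newcommand\Loc{{\mathrm{loc}}}
\newcommand\Dr{{\mathcal D}}
\newcommand\Nn{{\mathcal N}}
\newcommand\Er{{\mathcal E}}
\newcommand\It{{\mathcal I}}

\begin{document}

\title[Non-existence of radial local solutions]
{Non-existence of radial local solutions to the focusing Schr\"odinger equation with smooth initial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $iu_t+\Delta u+|u|^\alpha u=0$ in $\R^N$, where $\alpha>0$ is not an even integer and $N>3\alpha+\frac{21}2+\frac4\alpha$. We prove that the Cauchy problem breaks down instantly for certain smooth initial values, at a level of regularity far below the scaling exponent. There are arbitrarily small radial initial values in $C^\infty_\Comp(\R^N)$ which have no radial solution, on any time interval, in $H^s$ for any $s\ge\frac32$, nor in $H^1$ with the usual Strichartz regularity. If $\alpha\le1$, this is true of every smooth radial function whose first zero is simple, such as $(1-|x|^2)e^{-|x|^2}$. In each of these classes the problem therefore has either no solution or infinitely many. The reason is that a zero of the initial value emits waves of all frequencies, while a reversed Morawetz inequality shows that a radial solution cannot carry these waves through the origin. The same inequality shows that existence or uniqueness fails in $H^s$ whenever $\frac32\le s<\frac N2-\frac2\alpha$, for every $\alpha>0$.
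\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the local solvability of the focusing nonlinear Schr\"odinger equation
\begin{equation} \label{NLS}
\begin{cases}
iu_t+\Delta u+|u|^\alpha u=0\\
u(0,\cdot)=u_0(\cdot)
\end{cases}
\end{equation}
in $\R^N$, where $\alpha>0$. We ask the most basic question: does a smooth, rapidly decaying initial value determine a solution for a short time? If $\alpha$ is an even integer, then $f(u)=|u|^\alpha u$ is a polynomial, and a contraction argument in $H^s(\R^N)$, $s>\frac N2$, gives a positive answer. For other values of $\alpha$, the function $f$ has limited smoothness at $u=0$, and the answer is not clear when $N$ is large.

Indeed, the theory of~\eqref{NLS} in $H^s(\R^N)$ is subject to two constraints. Scaling requires
\begin{equation} \label{fSc}
s\ge s_c=\frac N2-\frac2\alpha,
\end{equation}
and the smoothness of $f$ imposes an upper bound on $s$. See e.g.~\cite{Kato,CW,Pecher}. Cazenave, Dickstein and Weissler~\cite{CDW} discovered that an upper bound is really needed. If $0<\alpha<1$ and $s>3+\alpha+\frac N2$, they found $u_0\in C^\infty_\Comp(\R^N)$ for which there is no solution in $C([0,T],H^s)$. Pineau and Taylor~\cite{PT} extended this to every $\alpha$ which is not an even integer and every $s\ge\max\{s_c,\alpha+\frac72\}$. They also proved local well-posedness for
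\begin{equation} \label{fPT}
\max\{0,s_c\}<s<\min\Bigl\{\alpha+\frac72,\,2\alpha+3\Bigr\}.
\end{equation}
Since the solution map is known to be unstable below $s_c$ (see e.g.~\cite{CCT,AlazardC}), they concluded that for large $N$ the equation is ill-posed in every Sobolev space.

These results leave our question open. The non-existence theorems of~\cite{CDW,PT} say that a solution cannot be very regular, and the instability theorems concern sequences of initial values. Both are compatible with the possibility that every smooth $u_0$ has a unique solution in $H^2$, say. In the positive direction, Cazenave and Naumkin~\cite{CN} constructed local solutions for all $\alpha$ and $N$, but only for initial values that vanish nowhere.

We show here that the answer is negative, and that a single simple zero of $u_0$ is enough to cause the failure. We work with the following notion of solution.

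\begin{defn} \label{eDef}
Let $u_0\in H^1(\R^N)$ and $T>0$. A \emph{solution} of~\eqref{NLS} on $(0,T)$ is a function $u\in L^\infty((0,T),H^1(\R^N))$ with $|u|^{\alpha+1}\in L^1_\Loc([0,T)\times\R^N)$, which satisfies~\eqref{NLS} in the weak sense. We say that $u$ has \emph{no defect at the origin} if
\begin{equation} \label{fD}
\liminf_{\rho\downarrow0}\frac1\rho\int_0^T\int_{|x|<\rho}|\nabla u|^2\,dx\,dt=0.
\end{equation}
\end{defn}

We do not assume any conservation law. Condition~\eqref{fD} is satisfied by all $H^1$ solutions of the linear equation. When $s_c>\frac32$ it is much weaker than a scale-invariant bound: it allows singularities of $\nabla u$ of any order less than $\frac{N-1}2$, whereas the order given by scaling is $1+\frac2\alpha$. Our main result is the following.

\begin{thm} \label{eT1}
Suppose $\alpha>0$ is not an even integer, and
\begin{equation} \label{fN}
N>3\alpha+\frac{21}2+\frac4\alpha.
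\end{equation}
Let $u_0\in H^1(\R^N)$ be radial, and $C^\infty$ in a neighborhood of $\{|x|\le1\}$. Assume that
\begin{enumerate}[{\rm (i)}]
\item \label{eT1:1} $u_0=0$ and $\partial_ru_0\ne0$ on $\{|x|=1\}$;
\item \label{eT1:2} for all $r_0,\varepsilon\in(0,1)$ and all multi-indices $\gamma$, there exists $C$ such that $|\partial^\gamma u_0|\le C|u_0|^{1-\varepsilon}$ on $\{|x|\le r_0\}$;
\item \label{eT1:3} either $\alpha\le1$, or $u_0$ vanishes in a neighborhood of $0$.
\end{enumerate}
Then there is no $T>0$ for which~\eqref{NLS} has a radial solution on $(0,T)$ with no defect at the origin.
\end{thm}

A solution which is unique in a rotation-invariant class is necessarily radial. Thus we obtain a statement with no symmetry assumption on the solution.

\begin{cor} \label{eC1}
Under the assumptions of Theorem~$\ref{eT1}$, let $T>0$ and let $X$ be one of the spaces
\begin{enumerate}[{\rm (a)}]
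\item $L^\infty((0,T),H^s(\R^N))$, where $s\ge\frac32$;
\item $L^\infty((0,T),H^1(\R^N))\cap L^4((0,T),W^{1,\frac{2N}{N-1}}(\R^N))$;
\item $L^\infty((0,T),H^1(\R^N))\cap L^{\alpha+1}((0,T),L^{2\alpha+2}(\R^N))$.
\end{enumerate}
Then~\eqref{NLS} has no radial solution in $X$. Consequently, it has either no solution in $X$ or uncountably many.
\end{cor}

The space in~(b) is a Strichartz space of the usual $H^1$ theory. The space in~(c) describes the $H^1$ solutions for which $|u|^\alpha u\in L^1((0,T),L^2)$.

\begin{rem} \label{eR1}
Assumption~\eqref{eT1:2} is automatic if $u_0\ne0$ for $|x|<1$, and by scaling the radius $1$ plays no special role. So if $\alpha\le1$, Theorem~\ref{eT1} applies to \emph{every} smooth radial $u_0\in H^1(\R^N)$ such that $u_0(0)\ne0$ and whose first zero is simple. For example, if $\alpha=1$ and $N\ge18$, it applies to
\begin{equation*}
u_0(x)=A(1-|x|^2)e^{-|x|^2}
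\end{equation*}
for every $A\ne0$. An example in $C^\infty_\Comp(\R^N)$ which is valid for all $\alpha$ is given by
\begin{equation*}
u_0(x)=A(1-|x|)\exp\Bigl(-\frac1{(|x|-\frac12)(\frac32-|x|)}\Bigr)\quad\text{if }\frac12<|x|<\frac32,
\end{equation*}
and $u_0(x)=0$ otherwise. In both cases $A$ is as small as we wish.
\end{rem}

\begin{rem} \label{eR2}
It follows that the non-vanishing condition of~\cite{CN} cannot be dropped. Let $\alpha\le1$, assume~\eqref{fN}, and let
\begin{equation*}
u_0(x)=(|x|^2-1+i\varepsilon)(1+|x|^2)^{-k}
\end{equation*}
where $k$ is a large integer. For every real $\varepsilon\ne0$, \cite[Theorem~1.2]{CN} provides a classical radial local solution. For $\varepsilon=0$ there is no radial solution, even in $H^{3/2}$.
\end{rem}

\begin{rem} \label{eR3}
A lower bound on $N$ of the type~\eqref{fN} is necessary. If $N<\frac4\alpha+\min\{2\alpha+7,4\alpha+6\}$, then~\eqref{fPT} holds for some $s>3$, so that every radial Schwartz function has a radial local solution in $H^3$. We do not claim that the constants in~\eqref{fN} are optimal. Also, Theorem~\ref{eT1} does not exclude non-radial solutions, nor radial solutions with a defect at the origin. In particular, we do not decide between the two alternatives in Corollary~\ref{eC1}.
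\end{rem}

Let us describe the proof. It has two parts. The first one is a rigidity property of radial solutions, which has nothing to do with the smoothness of $f$. In the Morawetz identity~\cite{LinS} with the weight $|x|$, the gradient appears only through its angular part. For a radial solution of~\eqref{NLS}, the identity therefore takes the form
\begin{equation} \label{fMor}
\frac{d^2}{dt^2}\int_{\R^N}|x|\,|u|^2=c_1\int_{\R^N}\frac{|u|^2}{|x|^3}-c_2\int_{\R^N}\frac{|u|^{\alpha+2}}{|x|}
\end{equation}
with $c_1,c_2>0$. The first term is the force which turns an incoming wave into an outgoing one. The second term has the opposite sign, and it dominates wherever $|u|\gg|x|^{-\frac2\alpha}$. If $s_c>\frac32$, then $|x|^{-3-\frac4\alpha}$ is locally integrable. As a result, the right-hand side of~\eqref{fMor} is bounded \emph{from above} by $C\|u\|_{L^2}^{2-3/s_c}$, and this limits the momentum that can be reflected at the origin. We turn this observation into an approximate finite speed of propagation (Theorem~\ref{eStab}). In its simplest form it states that, if $u$ is a radial solution with no defect at the origin, then
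\begin{equation} \label{fFS}
u_0=0\text{ on }\{|x|<1\}\quad\Longrightarrow\quad\|u(t)\|_{L^2(\{|x|<1/2\})}\le Ct^{\frac23s_c},
\end{equation}
whatever $u_0$ may be outside the unit ball.

The second part exploits the singularity of $f$ at a simple zero, as in~\cite{CDW,PT}. These papers study the singularity which remains attached to the zero set. We follow instead the waves that leave it. Since $f(u_0)$ behaves like $|r-1|^\alpha(r-1)$, the unit sphere emits at $t=0$ an incoming wave of frequency $\lambda$ and $L^2$ norm $\lambda^{-\alpha-\frac72}$, for every large $\lambda$. This wave travels a distance of order $1$ in time $\frac1\lambda$. This contradicts an estimate like~\eqref{fFS} if $\frac23s_c>\alpha+\frac72$, which is exactly~\eqref{fN}.

Several ingredients have classical antecedents. Differential inequalities for a weighted mass go back to Glassey~\cite{Glassey} and, in localized radial form, to Ogawa and Tsutsumi~\cite{OgawaT}. See Kwak and Kwon~\cite{KwakK} for a recent use of the weights $(|x|-R)_+$. Our handling of these inequalities is modeled on Levine's concavity method~\cite{Levine}, and on logarithmic convexity as in~\cite{EKPV}. The attraction of a radial wave towards the origin is what drives the collapsing rings of~\cite{MRS}. The focusing at the center of a singularity carried by a sphere is known in Fourier analysis as the Pinsky phenomenon~\cite{PinskyT}. See also~\cite{BPSS} on dispersive blow-up.

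The first part of the argument applies to all powers. It shows that, when $s_c>\frac32$, the scaling condition~\eqref{fSc} is necessary for unique solvability, and not only for continuous dependence. For instance, the following result applies to the cubic equation in dimension $N\ge6$.

\begin{thm} \label{eT2}
Let $\alpha>0$ and $N>3+\frac4\alpha$. There exists a radial, compactly supported function $u_0$, which belongs to $H^s(\R^N)$ for all $s<s_c$, such that for no $T>0$ does~\eqref{NLS} have a radial solution on $(0,T)$ with no defect at the origin. The conclusions of Corollary~$\ref{eC1}$ hold for this $u_0$.
\end{thm}

Non-existence below scaling is known for positive solutions of the heat equation~\cite{Weissler}, and for the Schr\"odinger equation with the nonlinearity $|u|^p$~\cite{IkedaI}. Those proofs use the positivity of the nonlinear term, which is not available for~\eqref{NLS}.

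The plan of the article is the following. Section~\ref{sMor} contains a localized version of~\eqref{fMor}, valid for the solutions of Definition~\ref{eDef}. In Section~\ref{sStab} we deduce from it that a radial solution stays close, inside a ball, to any bounded approximate solution. Theorem~\ref{eT1} and Corollary~\ref{eC1} are proved in Section~\ref{sSmooth}, and Theorem~\ref{eT2} in Section~\ref{sScal}. The Appendix contains an elementary construction of formal solutions.

\medskip
\noindent{\bf Notation and radial functions.}
We set $f(z)=|z|^\alpha z$, $r=|x|$, $B_R=\{|x|<R\}$ and
\begin{equation*}
n=\frac{N-1}2,\qquad\kappa=n(n-1),\qquad\sigma=\frac43s_c.
\end{equation*}
The conditions $N>3+\frac4\alpha$, $s_c>\frac32$ and $\sigma>2$ are equivalent, and they are assumed from now on. We identify a radial function $\varphi$ with a function of $r$. An integral written with no differential means $\int\varphi=\int_0^\infty\varphi(r)r^{N-1}dr$, which is a fixed multiple of the integral over $\R^N$. If $w$ is radial and $v=r^nw$, then
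\begin{equation*}
r^n\Delta w=v_{rr}-\kappa r^{-2}v,\qquad r^nf(w)=r^{-n\alpha}f(v),\qquad v_r=r^n\Dr w,
\end{equation*}
where $\Dr w=w_r+\frac nrw$. By Hardy's inequality, $w/r$ and $\Dr w$ are in $L^2$ if $w\in H^1$.

A radial $H^1$ function is bounded away from the origin. More precisely, $|w(r)|\le Cr^{-n}\|w\|_{H^1(\R^N)}$, see~\cite{Strauss}. Therefore, a radial solution $u$ of~\eqref{NLS} satisfies $u_t\in L^\infty((0,T),H^{-1})$ on every annulus. It follows that $u$ is continuous on $[0,T]$ with values in $L^2_\Loc(\R^N)$, and weakly continuous with values in $H^1(\R^N)$. The same is true, in a ball, of the function $w$ in Lemma~\ref{eMor} below. Finally, $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\R)$, and $O(\lambda^{-\infty})$ denotes a quantity which is $O(\lambda^{-k})$ for every $k$.

\section{A reversed Morawetz inequality} \label{sMor}

Given a real weight $\phi(r)$ and a radial function $w$, we set
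\begin{equation*}
\Nn_\phi(w)=\Bigl(\phi'''-\frac{4\kappa}{r^3}\phi\Bigr)|w|^2+\frac{2\alpha}{\alpha+2}\Bigl(\phi'+\frac{N-1}r\phi\Bigr)|w|^{\alpha+2}.
\end{equation*}
We will often use the following inequality. Given $c,C>0$, there exists $C'$ such that
\begin{equation} \label{fY}
c\,\frac{z^{\alpha+2}}r-C\,\frac{z^2}{r^3}\ge-C'r^{-3-\frac4\alpha}\qquad\text{for all }z\ge0,\ r>0.
\end{equation}
(Take $zr^{2/\alpha}$ as a new variable.) The integral of $r^{-3-\frac4\alpha}$ over $B_\rho$ is a multiple of $\rho^{2s_c-3}$.

\begin{lem} \label{eMor}
Let $R_0,\tau>0$, and let
\begin{equation*}
w\in L^\infty((0,\tau),H^1(B_{R_0})),\qquad h\in L^\infty((0,\tau),L^2(B_{R_0}))
\end{equation*}
be radial. Suppose that
\begin{equation} \label{fW}
iw_t+\Delta w+f(w)=h\quad\text{in }(0,\tau)\times(B_{R_0}\setminus\{0\}),
\end{equation}
and that $w$ satisfies~\eqref{fD} with $T=\tau$. Let $a\in C^4([0,\infty),\R)$ have its support in $[0,R_0)$, let $b=-a'$, and suppose $b(0)>0$. Set
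\begin{equation*}
y(t)=\int a|w|^2,\qquad P(t)=-2\int b\,\Im(\overline w\,\Dr w).
\end{equation*}
Then $y$ is Lipschitz continuous, $P$ is continuous, $\Nn_b(w)$ is integrable on $(0,\tau)\times B_{R_0}$, and
\begin{gather}
y'=P+2\Im\int a\,\overline wh, \label{fM1}\\
P'\ge4\int a''|\Dr w|^2+\int\Nn_b(w)-2\Re\int\overline h\,(2b\,\Dr w+b'w) \label{fM2}
\end{gather}
in the sense of distributions on $(0,\tau)$.
\end{lem}

\begin{proof}
The function $v=r^nw$ satisfies $iv_t+v_{rr}=g$ for $0<r<R_0$, where
\begin{equation*}
g=(\kappa r^{-2}-r^{-n\alpha}|v|^\alpha)v+r^nh.
\end{equation*}
Locally in $(0,R_0)$, $v$ is bounded in $H^1$ and $g$ is bounded in $L^2$. For every real $\phi\in C^3_\Comp((0,R_0))$ we have
\begin{gather*}
\frac d{dt}\int\phi|v|^2dr=2\int\phi'\Im(\overline vv_r)\,dr+2\int\phi\,\Im(\overline vg)\,dr,\\
\frac d{dt}\int\phi\,\Im(\overline vv_r)\,dr=\int\Bigl(2\phi'|v_r|^2-\frac12\phi'''|v|^2+\Re[\overline g(2\phi v_r+\phi'v)]\Bigr)dr.
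\end{gather*}
These are obtained by integration by parts if $v$ is smooth in $r$, and in general by mollifying the equation in $r$. We substitute the value of $g$, note that $\Re[\overline v(2\phi v_r+\phi'v)]=(\phi|v|^2)_r$, and integrate by parts once more. Setting $P_\phi=-2\int\phi\,\Im(\overline w\,\Dr w)$, which is a continuous function of $t$, we find
\begin{equation} \label{fM3}
P_\phi'=-4\int\phi'|\Dr w|^2+\int\Nn_\phi(w)-2\Re\int\overline h\,(2\phi\,\Dr w+\phi'w).
\end{equation}

Let $\theta\ge0$ be a smooth, nondecreasing function with $\theta=0$ on $[0,\frac12]$ and $\theta=1$ on $[1,\infty)$. After replacing $\theta$ by a large power of itself, we may assume that $|\theta^{(j)}|\le C\theta^{\frac2{\alpha+2}}$ for $j=1,2,3$. Set $\theta_\rho(r)=\theta(r/\rho)$. We take $\phi=a\theta_\rho$ in the first identity. The term containing $\theta_\rho'$ is bounded by $C\int_{B_\rho}r^{-1}|w||\nabla w|$, so we obtain~\eqref{fM1} by letting $\rho\downarrow0$.

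Next, we take $\phi=b\theta_\rho$ in~\eqref{fM3}. Then $P_\phi\to P$ uniformly in $t$ as $\rho\downarrow0$, so that $P$ is continuous. For $r>\rho$, the integrand in~\eqref{fM3} is the one in~\eqref{fM2}. For $r<\rho$ and $\rho$ small, we have $b\ge\frac12b(0)$ and $\theta_\rho'\ge0$, so that $\phi'+\frac{N-1}r\phi\ge c\,\theta_\rho/r$. Hence, by~\eqref{fY} with $z=\theta_\rho^{\frac1{\alpha+2}}|w|$,
\begin{equation*}
\begin{split}
-4\phi'|\Dr w|^2+\Nn_\phi(w)&\ge-\frac C\rho|\nabla w|^2-C\theta_\rho^{\frac2{\alpha+2}}\frac{|w|^2}{r^3}+c\,\theta_\rho\frac{|w|^{\alpha+2}}r\\
&\ge-\frac C\rho|\nabla w|^2-Cr^{-3-\frac4\alpha}.
\end{split}
\end{equation*}
In the same region, the term containing $h$ is bounded by $C|h|(|\nabla w|+|w|/r)$, which is integrable. Thus the contribution of $(t_1,t_2)\times B_\rho$ to the integral of~\eqref{fM3} is bounded below by a quantity that tends to $0$ along the sequence $\rho\downarrow0$ given by~\eqref{fD}. Since $\Nn_b(w)\ge-Cr^{-3-\frac4\alpha}$ near the origin by~\eqref{fY}, Fatou's lemma shows that $\Nn_b(w)$ is integrable, and that~\eqref{fM2} holds after integration on any interval $(t_1,t_2)$.
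\end{proof}

\begin{rem}
By~\eqref{fM2}, $P$ is the sum of an absolutely continuous function and a continuous nondecreasing function. The product and chain rules may therefore be applied to $P$, the derivatives being measures. We do so below without further comment.
\end{rem}

We close this section with two sufficient conditions for~\eqref{fD}.

\begin{lem} \label{eDefect}
A solution $u$ of~\eqref{NLS} on $(0,T)$ has no defect at the origin if $\nabla u\in L^2((0,T),L^{\frac{2N}{N-1}}(\R^N))$, or if $f(u)\in L^1((0,T),L^2(\R^N))$.
\end{lem}

\begin{proof}
In the first case, we apply H\"older's inequality
\begin{equation*}
\|\nabla u\|_{L^2(B_\rho)}^2\le C\rho\|\nabla u\|_{L^{\frac{2N}{N-1}}(B_\rho)}^2
\end{equation*}
and dominated convergence. In the second case, we use a standard linear estimate of Morrey type (compare~\cite{PerthameV}). Let $z\in L^\infty((0,T),H^1)$ satisfy $iz_t+\Delta z=g\in L^1((0,T),L^2)$, and let $m=(\rho^2+|x|^2)^{1/2}$. We have
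\begin{multline*}
\frac d{dt}\Im\int_{\R^N}\overline z\,\nabla m\cdot\nabla z\,dx\\
=\int_{\R^N}\Bigl(2D^2m(\nabla z,\nabla\overline z)-\frac12|z|^2\Delta^2m+\Re[\overline g(2\nabla m\cdot\nabla z+z\Delta m)]\Bigr)dx.
\end{multline*}
Here $|\nabla m|\le1$, $0\le\Delta m\le N/|x|$, $D^2m\ge\rho^2m^{-3}I$ and $\Delta^2m\le0$. Using Hardy's inequality, we deduce that
\begin{equation*}
\frac1\rho\int_0^T\int_{B_\rho}|\nabla z|^2dx\,dt\le C\|z\|_{L^\infty H^1}(\|z\|_{L^\infty L^2}+\|g\|_{L^1L^2}).
\end{equation*}
We apply this to $z=u-u^\varepsilon$, where $u^\varepsilon$ is a mollification of $u$ in $x$. The right-hand side tends to $0$ with $\varepsilon$, and $\nabla u^\varepsilon$ is bounded for each $\varepsilon$. Hence~\eqref{fD} holds.
\end{proof}

\section{Radial solutions as perturbations of approximate solutions} \label{sStab}

The following theorem is the heart of the proof. It compares $u$ with an approximate solution in a ball, without any information on what enters the ball through its boundary. It holds for every $\alpha>0$ such that $s_c>\frac32$, and~\eqref{fFS} is the case $U=0$.

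\begin{thm} \label{eStab}
Let $u$ be a radial solution of~\eqref{NLS} on $(0,T)$ with no defect at the origin. Fix $M\ge1$ and $K\ge8\sigma$. There exists a constant $C$ with the following property.

Let $0<\tau\le\min\{T,1\}$ and $\frac12\le R<R_0\le2$. Let $U$ be a smooth radial function on $[0,\tau]\times\overline{B_{R_0}}$ such that $U(0)=u_0$ in $B_R$ and $|U|\le M$. If $\alpha>1$, suppose also that $U=0$ for $r\le\frac1M$. Set
\begin{equation*}
E=iU_t+\Delta U+f(U),\qquad\Er=\sup_{0\le t\le\tau}\|E(t)\|_{L^2(B_R)}.
\end{equation*}
Then, for all $0\le t\le\tau$,
\begin{equation} \label{fStab}
\int(R-r)_+^K|u(t)-U(t)|^2\le C\Bigl[\Bigl(\frac t\tau\Bigr)^{\frac K8}+t^\sigma+t^2\Er^2\Bigr].
\end{equation}
\end{thm}

\begin{proof}
In this proof, the constants depend only on $N$, $\alpha$, $M$, $K$ and $\|u\|_{L^\infty H^1}$. The function $w=u-U$ satisfies~\eqref{fD}, and~\eqref{fW} with
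\begin{equation*}
h=f(w)+f(U)-f(w+U)-E.
\end{equation*}
We claim that
\begin{equation} \label{fH}
|h|\le C|w|+|E|.
\end{equation}
Indeed, $|f(w)+f(U)-f(w+U)|$ is bounded by $C|U|^\alpha|w|$ if $|w|\le|U|$, and by $C|w|^\alpha|U|$ if $|w|\ge|U|$. If $\alpha\le1$, the latter quantity is also bounded by $C|U|^\alpha|w|$. If $\alpha>1$, we use the fact that $w$ is bounded on the support of $U$. This proves~\eqref{fH}.

We apply Lemma~\ref{eMor} with $a=(R-r)_+^K$. (Note that $K>16$.) We have $y(0)=0$, $y\le C$ and $\|w\|_{L^2(B_R)}\le C$. We proceed in two steps.

\medskip
\noindent{\bf Step 1.} \emph{A differential inequality.}
Let $r_1=\frac1{4K}$. For $r<r_1$, $a$ and $b$ are bounded above and below by positive constants, and $b'+\frac{N-1}rb\ge\frac br$. By~\eqref{fY}, we have in this region
\begin{equation*}
\Nn_b(w)\ge-C\min\{r^{-3-\frac4\alpha},r^{-3}|w|^2\}.
\end{equation*}
We use the first bound for $r<\ell$ and the second one for $r>\ell$, with $\ell=y^{1/(2s_c)}$. This gives
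\begin{equation*}
\int_{r<r_1}\Nn_b(w)\ge-C(\ell^{2s_c-3}+\ell^{-3}y)\ge-Cy^{1-\frac2\sigma}.
\end{equation*}
For $r>r_1$ we have $|w|\le C$, so that by H\"older's inequality
\begin{equation*}
\int_{r>r_1}|\Nn_b(w)|\le C\int(R-r)_+^{K-4}|w|^2\le Cy^{1-\frac4K}\le Cy^{1-\frac2\sigma}.
\end{equation*}
Set $Q=\int a''|\Dr w|^2$. Since $b^2=\frac K{K-1}aa''$, the Cauchy--Schwarz inequality yields
\begin{equation*}
P^2\le\frac{4K}{K-1}\,yQ.
\end{equation*}
Using~\eqref{fH}, we also obtain
\begin{equation*}
4\int b|h||\Dr w|+2\int|b'||h||w|\le\frac4KQ+C(y^{1-\frac2\sigma}+\Er^2).
\end{equation*}
Therefore,~\eqref{fM1} and~\eqref{fM2} imply that, on the set where $y>0$,
\begin{equation*}
|y'-P|\le C(y+\Er\sqrt y),\qquad P'\ge\Bigl(1-\frac2K\Bigr)\frac{P^2}y-C(y^{1-\frac2\sigma}+\Er^2).
\end{equation*}
We now set
\begin{equation*}
q=\frac Py,\qquad\Gamma(y)=\Bigl(y^{-\frac2\sigma}+\frac{\Er^2}y\Bigr)^{\frac12}.
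\end{equation*}
Since $q'=P'/y-qy'/y$, there exists a constant $C_0$ such that
\begin{equation} \label{fQ}
\Bigl|\frac{y'}y-q\Bigr|\le C_0\Gamma(y),\qquad q'\ge-\frac3Kq^2-C_0\Gamma(y)^2.
\end{equation}

\medskip
\noindent{\bf Step 2.} \emph{Integration.}
Fix $A\ge2C_0$ with $A^2\ge KC_0$. Let $\mathcal O$ be the relatively open set of those $t\in[0,\tau]$ for which $y>0$ and $q>A\Gamma(y)$. By~\eqref{fQ},
\begin{equation} \label{fO}
\frac{y'}y\ge\frac q2,\qquad q'\ge-\frac4Kq^2\qquad\text{on }\mathcal O.
\end{equation}
On every interval contained in $\mathcal O$, $y$ is therefore increasing and $qy^{8/K}$ is nondecreasing. Since $\frac8K\le\frac1\sigma$, the function $qy^{1/\sigma}$ is nondecreasing too. On the other hand, $y^{1/\sigma}\Gamma(y)$ is nonincreasing, because $\sigma>2$. Thus $q/\Gamma(y)$ is nondecreasing, and we conclude that $[t_1,\tau]\subset\mathcal O$ whenever $t_1\in\mathcal O$.

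Let $0<t_0\le\tau$, and suppose $Y=y(t_0)>0$. If $A\Gamma(Y/3)\ge\frac1{4t_0}$, then $Y\le C(t_0^\sigma+t_0^2\Er^2)$, and~\eqref{fStab} holds at $t_0$. Suppose now that $A\Gamma(Y/3)<\frac1{4t_0}$. Since $y(0)=0$ and $\log3>1$, there is a set of positive measure of times $t_1\in(0,t_0)$ for which $y(t_1)\ge Y/3$ and $y'(t_1)/y(t_1)\ge1/t_0$. By~\eqref{fQ}, we may choose such a $t_1$ with
\begin{equation*}
q(t_1)\ge\frac1{2t_0}>A\Gamma(y(t_1)).
\end{equation*}
Hence~\eqref{fO} holds on $[t_1,\tau]$. It follows that $1/q(t)\le2t_0+\frac4K(t-t_1)$, and then that
\begin{equation*}
y(\tau)\ge\frac Y3\Bigl(1+\frac{2(\tau-t_1)}{Kt_0}\Bigr)^{\frac K8}\ge\frac Y3\Bigl(\frac{2\tau}{Kt_0}\Bigr)^{\frac K8}.
\end{equation*}
Since $y(\tau)\le C$, we obtain $Y\le C(t_0/\tau)^{K/8}$, and the proof is complete.
\end{proof}

\section{Non-existence for smooth initial values} \label{sSmooth}

Throughout this section, $u_0$ is as in Theorem~\ref{eT1}. We first construct approximate solutions whose frequencies are essentially bounded by a parameter $\mu$. We then compare $u$ with two of them.

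Multiplying $u_0$ by a constant of modulus $1$, we may assume that $\partial_ru_0(1)>0$. Let $v_0=r^nu_0$. We fix $0<\delta<\frac18$ and $c_0>0$ such that $u_0$ is smooth near $\overline{B_{1+4\delta}}$ and
\begin{equation*}
\Re v_0'\ge2c_0\quad\text{on }I=[1-4\delta,1+4\delta].
\end{equation*}
We extend the three functions $v_0$, $W=\kappa r^{-2}$ and $G=r^{-n\alpha}$ from $I$ to functions in $C^\infty_\Comp(\R)$, keeping $W$ and $G$ real. Let $\chi\in C^\infty_\Comp(\C,\R)$ satisfy $\chi(z)=1$ for $|z|\le1$ and $\chi(z)=0$ for $|z|\ge2$. Given $\mu\ge1$, we write
\begin{equation*}
f=f_\mu+g_\mu,\qquad g_\mu(z)=\chi(\mu z)f(z).
\end{equation*}
Then $f_\mu$ is smooth, $g_\mu$ is $C^1$, and on bounded subsets of $\C$
\begin{equation} \label{fG}
|g_\mu|\le C\mu^{-\alpha-1},\qquad|Dg_\mu|\le C\mu^{-\alpha},\qquad|D^jf_\mu|\le C_j\mu^{j-1}\quad(j\ge1).
\end{equation}
We consider the one-dimensional problem
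\begin{equation} \label{fV}
iV_t+V_{rr}-WV+Gf_\mu(V)=0,\qquad V(0)=v_0,\qquad r\in\R.
\end{equation}

\begin{lem} \label{eV}
There exists $T_0>0$ such that, for all $\mu\ge1$, problem~\eqref{fV} has a smooth solution $V=V_\mu$ on $[0,T_0]$. Moreover, with constants independent of $\mu$ and $t\in[0,T_0]$,
\begin{gather}
\|V\|_{H^2}+\|V_t\|_{L^2}\le C,\qquad\|V\|_{H^k}+\|f_\mu(V)\|_{H^k}\le C_k\mu^{k-1}\quad(k\ge1), \label{fV1}\\
\{r\in I;\ |V(t,r)|\le2/\mu\}\subset\{|r-1|\le C(\mu^{-1}+t^{\frac34})\}, \label{fV2}\\
\|g_\mu(V)\|_{L^2(I)}\le C\mu^{-\alpha-\frac32}. \label{fV3}
\end{gather}
\end{lem}

\begin{proof}
The functions $f_\mu$ are locally Lipschitz, uniformly in $\mu$, and $H^1(\R)\hookrightarrow L^\infty(\R)$. The standard theory thus gives a solution on an interval independent of $\mu$, which is bounded in $H^1$ independently of $\mu$. It belongs to every $H^k$, because $f_\mu$ is smooth. As in~\cite{Kato}, we differentiate~\eqref{fV} with respect to $t$ and apply Gronwall's inequality, which gives $\|V_t\|_{L^2}\le C$. The equation then yields $\|V\|_{H^2}\le C$. In particular, $V_r$ is bounded.

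The derivative $\partial_r^kf_\mu(V)$ is a sum of terms $D^jf_\mu(V)[\partial_r^{k_1}V,\dots,\partial_r^{k_j}V]$ with $k_i\ge1$ and $\sum k_i=k$. By the Gagliardo--Nirenberg inequality applied to $V_r$, the $L^2$ norm of $\prod\partial_r^{k_i}V$ is at most $C\|V_r\|_{L^\infty}^{j-1}\|V_r\|_{H^{k-j}}$. Using~\eqref{fG}, we obtain
\begin{equation*}
\|f_\mu(V)\|_{H^k}\le C\sum_{j=1}^k\mu^{j-1}\|V\|_{H^{k-j+1}}.
\end{equation*}
Estimate~\eqref{fV1} follows by induction on $k$ and Gronwall's inequality.

Finally, $\|V(t)-v_0\|_{L^2}\le Ct$. Interpolating with the $H^2$ bound, we see that $|V-v_0|\le Ct^{3/4}$ and $|V_r-v_0'|\le Ct^{1/4}$. The first estimate implies~\eqref{fV2}, since $|v_0|\ge2c_0|r-1|$ on $I$. The second one shows that $\Re V_r\ge c_0$ on $I$ if $T_0$ is small. The set in~\eqref{fV2} therefore has measure at most $C/\mu$, and~\eqref{fV3} follows from~\eqref{fG}.
\end{proof}

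\begin{lem} \label{eU}
Let $\eta>0$ and let $J\ge\alpha+\frac32$ be an integer. There exist $M$ and $C$ such that the following holds for all sufficiently large $\mu$. With $\tau=\mu^{-1-\eta}$ and $R_0=1+4\delta$, there is a function $U$ as in Theorem~$\ref{eStab}$, with $U(0)=u_0$ in $B_{R_0}$, such that $r^nU=V_\mu$ for $1-\delta\le r\le R_0$. Moreover, $E=iU_t+\Delta U+f(U)$ satisfies, for $0\le t\le\tau$,
\begin{gather}
\|E(t)\|_{L^2(B_{R_0})}\le C\mu^{-\alpha-\frac32}, \label{fU1}\\
\|E(t)\|_{L^2(B_R)}\le C\mu^{-J}\quad\text{if }R\le1-C(\mu^{-1}+\tau^{\frac34}). \label{fU2}
\end{gather}
\end{lem}

\begin{proof}
Lemma~\ref{eFormal} below provides a smooth radial function $\Phi$, independent of $\mu$, such that $\Phi(0)=u_0$, $\Phi=0$ wherever $u_0=0$, and $|i\Phi_t+\Delta\Phi+f(\Phi)|\le Ct^J$ on $\overline{B_{1-\delta}}$ for small $t$. We glue $\Phi$ to $r^{-n}V$, where $V=V_\mu$.

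Let $I_0=[1-4\delta,1-\delta]$ and $Z=V-r^n\Phi$. If $\mu$ is large, then $g_\mu(V)=0$ on $[0,\tau]\times I_0$ by~\eqref{fV2}. Hence, on this set,
\begin{equation} \label{fZ}
Z(0)=0,\qquad|iZ_t+Z_{rr}|\le C|Z|+C\mu^{-J},\qquad\|Z(t)\|_{H^k(I_0)}\le C_k\mu^k.
\end{equation}
Let $I'\subset I_0$ be an interval, and let $I''$ be a compact interval contained in the interior of $I'$. All norms below include a supremum over $0\le t\le\tau$. Applying Duhamel's formula to the product of $Z$ and a cut-off function, we get
\begin{equation*}
\|Z\|_{L^2(I'')}\le C\tau(\|Z\|_{H^1(I')}+\mu^{-J}).
\end{equation*}
On the other hand, by interpolation and Young's inequality,
\begin{equation*}
\|Z\|_{H^1(I'')}\le C\mu\|Z\|_{L^2(I'')}^{1-\frac1k}\le C\mu^{1+\frac\eta2}\|Z\|_{L^2(I'')}+C\mu^{1-(k-1)\frac\eta2}.
\end{equation*}
Choosing $k$ large, we deduce that $\|Z\|_{H^1(I'')}\le C\mu^{-\eta/2}\|Z\|_{H^1(I')}+C\mu^{-J}$. We iterate this estimate a finite number of times on nested intervals, and we obtain
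\begin{equation} \label{fZ2}
\|Z\|_{H^1((1-3\delta,1-2\delta))}\le C\mu^{-J}.
\end{equation}

Let $\vartheta(r)$ be smooth, with $\vartheta=0$ for $r\le1-3\delta$ and $\vartheta=1$ for $r\ge1-2\delta$. We set $U=(1-\vartheta)\Phi+\vartheta r^{-n}V$. For $r\le1-3\delta$, we have $|E|\le C\mu^{-J}$. For $1-3\delta\le r\le1-2\delta$, we have $U=\Phi+\vartheta r^{-n}Z$, so that $|E|\le C(\mu^{-J}+|Z|+|Z_r|)$ by~\eqref{fZ}. For $r\ge1-2\delta$, we have $E=r^{-n}Gg_\mu(V)$. Estimates~\eqref{fU1} and~\eqref{fU2} now follow from~\eqref{fZ2}, \eqref{fV2} and~\eqref{fV3}. The bound on $U$ follows from~\eqref{fV1}, and if $\alpha>1$, then $U$ vanishes on a fixed ball by assumption~\eqref{eT1:3}.
\end{proof}

We next introduce the wave packet which detects the incoming wave. We choose $\Psi\in\mathcal S(\R)$ such that $\widehat\Psi\in C^\infty_\Comp((-2,-1))$ and
\begin{equation} \label{fPsi}
c_\Psi=\int_\R|x|^\alpha x\,\overline{\Psi(x)}\,dx\ne0.
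\end{equation}
This is possible because $\alpha$ is not an even integer. Indeed, the Fourier transform of $|x|^\alpha x$ is odd and homogeneous. If it vanished on $(-2,-1)$, it would be supported in $\{0\}$, and $|x|^\alpha x$ would be a polynomial. Given $\lambda\ge1$, let $\psi$ be the solution of
\begin{equation*}
i\psi_t+\psi_{rr}=0,\qquad\psi(0,r)=\lambda^{\frac12}\Psi(\lambda(r-1)),
\end{equation*}
and let $\omega=\lambda^{-2}\psi_t$. Both $\psi$ and $\omega$ solve the linear equation, are bounded in $L^2(\R)$, and have their frequencies in $(-2\lambda,-\lambda)$. Therefore,
\begin{equation} \label{fP1}
|\langle\varphi,\psi(t)\rangle|+|\langle\varphi,\omega(t)\rangle|\le C_k\lambda^{-k}\|\varphi\|_{H^k(\R)}.
\end{equation}
Furthermore, $\lambda^{-1/2}\psi$ and $\lambda^{-1/2}\omega$ are integrals over $\xi\in(-2,-1)$ with fixed smooth, compactly supported amplitudes and with the phase $\lambda(r-1)\xi-\lambda^2t\xi^2$. If $t\ge0$ and $r$ does not belong to
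\begin{equation*}
\It_t=[1-5\lambda t,1-\lambda t],
\end{equation*}
then the derivative of the phase has modulus at least $c(\lambda|r-1|+\lambda^2t)$. Repeated integration by parts gives
\begin{equation} \label{fP2}
|\psi(t,r)|+|\omega(t,r)|\le C_k\lambda^{\frac12}(1+\lambda|r-1|+\lambda^2t)^{-k}\quad\text{for }r\notin\It_t.
\end{equation}

\begin{proof}[Proof of Theorem~$\ref{eT1}$]
Suppose that $u$ is a radial solution on $(0,T)$ with no defect at the origin, and let $v=r^nu$. Set
\begin{equation*}
\beta=\alpha+\frac72.
\end{equation*}
Assumption~\eqref{fN} means that $\sigma>2\beta$. We fix $K_0=8\sigma$, and then $\varepsilon>0$ such that
\begin{equation} \label{fEps}
\varepsilon(K_0+3\sigma)<\sigma-2\beta.
\end{equation}
In particular, $\varepsilon<\frac1{11}$. We let $\lambda\to\infty$, and we set
\begin{equation*}
d=\lambda^{-\varepsilon},\qquad t_\lambda=\frac d\lambda,
\end{equation*}
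so that $\It_{t_\lambda}=[1-5d,1-d]$. We also fix $\zeta\in C^\infty_\Comp((1-\delta,1+\delta))$, with $\zeta=1$ for $|r-1|\le\frac\delta2$. We estimate in two different ways the quantity
\begin{equation*}
\Lambda=\langle\zeta v(t_\lambda),\omega(t_\lambda)\rangle.
\end{equation*}

\medskip
\noindent{\bf Step 1.} \emph{We show that $\Lambda=o(\lambda^{-\beta})$.}
We apply Lemma~\ref{eU} with $\mu=d^{-2}$, $\eta=1$ and $J\ge\sigma/\varepsilon$. Then $\tau=d^4\ge t_\lambda$. If $\lambda$ is large, \eqref{fU2} applies with $R=1-\frac d2$ and gives $\Er\le C\lambda^{-\sigma}$. We now use Theorem~\ref{eStab} with $K=K_0$. Since $R-r\ge\frac d2$ on $\It_{t_\lambda}$, and $t_\lambda/\tau=\lambda^{-1}d^{-3}$, we obtain
\begin{equation*}
\|v(t_\lambda)-V_\mu(t_\lambda)\|_{L^2(\It_{t_\lambda})}^2\le Cd^{-K_0}(\lambda^{-1}d^{-3})^\sigma=o(\lambda^{-2\beta})
\end{equation*}
by~\eqref{fEps}. Outside $\It_{t_\lambda}$, the function $\zeta(v-V_\mu)$ is bounded and $\omega(t_\lambda)=O(\lambda^{-\infty})$ by~\eqref{fP2}. Finally, $\langle\zeta V_\mu(t_\lambda),\omega(t_\lambda)\rangle=O(\lambda^{-\infty})$ by~\eqref{fV1} and~\eqref{fP1}, since $\mu=\lambda^{2\varepsilon}$. Thus $\Lambda=o(\lambda^{-\beta})$.

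\medskip
\noindent{\bf Step 2.} \emph{Reduction to a source term.}
From now on,
\begin{equation*}
\mu=\lambda^{1-\varepsilon'},\qquad\varepsilon'=\frac\varepsilon{\alpha+2},\qquad V=V_\mu.
\end{equation*}
We apply Lemma~\ref{eU} with $\eta=\varepsilon'/(1-\varepsilon')$, so that $\tau=1/\lambda$. We then use Theorem~\ref{eStab} with $R=1+2\delta$ and $K=8\sigma/\varepsilon$. For $0\le t\le t_\lambda$ we have $(t/\tau)^{K/8}\le\lambda^{-\sigma}$, and so~\eqref{fStab} and~\eqref{fU1} give
\begin{equation*}
\|\zeta(v-V)(t)\|_{L^2}\le C(\lambda^{-\frac\sigma2}+t_\lambda\mu^{-\alpha-\frac32}).
\end{equation*}
Since $t_\lambda^2\mu^{-\alpha-\frac32}=\lambda^{-\beta-2\varepsilon+\varepsilon'(\alpha+\frac32)}\le\lambda^{-\beta-\varepsilon}$, it follows that
\begin{equation} \label{fS1}
\int_0^{t_\lambda}\|\zeta(v-V)\|_{L^2}\,dt=o(\lambda^{-\beta}).
\end{equation}
The function $D=\zeta(v-V)$ satisfies $D(0)=0$ and
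\begin{equation*}
iD_t+D_{rr}=-S+[WD-\zeta G(f(v)-f(V))]+[2\zeta'(v-V)_r+\zeta''(v-V)],
\end{equation*}
where
\begin{equation*}
S=\zeta Gg_\mu(V).
\end{equation*}
Since $\omega$ solves the linear equation, we have
\begin{equation*}
i\langle D(t_\lambda),\omega(t_\lambda)\rangle=\int_0^{t_\lambda}\langle iD_t+D_{rr},\omega\rangle\,dt.
\end{equation*}
The first bracket is bounded by $C|D|$, because $v$ and $V$ are bounded on $I$. By~\eqref{fS1}, its contribution is $o(\lambda^{-\beta})$. The second bracket is bounded in $L^2$ and is supported in $\{|r-1|\ge\frac\delta2\}$. By~\eqref{fP2}, its contribution is $O(\lambda^{-\infty})$. As in Step~1, $\langle\zeta V(t_\lambda),\omega(t_\lambda)\rangle=O(\lambda^{-\infty})$. Therefore,
\begin{equation} \label{fS2}
i\Lambda=-\int_0^{t_\lambda}\langle S,\omega\rangle\,dt+o(\lambda^{-\beta}).
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{The emitted wave.}
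Let $t_*=\lambda^{-7/4}<t_\lambda$. If $t_*\le t\le t_\lambda$, then
\begin{equation*}
\frac{\mu^{-1}+t^{\frac34}}{\lambda t}\le\lambda^{\varepsilon'-\frac14}+\lambda^{-\frac9{16}}\longrightarrow0.
\end{equation*}
By~\eqref{fV2}, the support of $S(t)$ does not meet $\It_t$ for such $t$. Since $\lambda^2t\ge\lambda^{1/4}$, we deduce from~\eqref{fP2} that $\langle S,\psi\rangle$ and $\langle S,\omega\rangle$ are $O(\lambda^{-\infty})$, uniformly on $[t_*,t_\lambda]$. On $[0,t_*]$, we write $\omega=\lambda^{-2}\psi_t$ and integrate by parts. We obtain
\begin{equation*}
-\int_0^{t_\lambda}\langle S,\omega\rangle\,dt=\lambda^{-2}\langle S(0),\psi(0)\rangle+\lambda^{-2}\int_0^{t_*}\langle S_t,\psi\rangle\,dt+O(\lambda^{-\infty}).
\end{equation*}
By~\eqref{fG} and~\eqref{fV1}, $\|S_t\|_{L^2}\le C\mu^{-\alpha}$. The second term on the right-hand side is therefore bounded by
\begin{equation*}
C\lambda^{-2}t_*\mu^{-\alpha}=C\lambda^{-\beta-\frac14+\alpha\varepsilon'}=o(\lambda^{-\beta}).
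\end{equation*}
In the first term, we write $S(0)=\zeta Gf(v_0)-\zeta Gf_\mu(v_0)$. The contribution of $f_\mu(v_0)$ is $O(\lambda^{-\infty})$, by~\eqref{fV1} and~\eqref{fP1}. Next, $\zeta(1)=G(1)=1$, $v_0(1)=0$, $v_0'(1)>0$ and $|v_0(1+x/\lambda)|\le C|x|/\lambda$. By dominated convergence,
\begin{equation*}
\begin{split}
\langle\zeta Gf(v_0),\psi(0)\rangle&=\lambda^{-\frac12}\int_\R[\zeta Gf(v_0)]\Bigl(1+\frac x\lambda\Bigr)\overline{\Psi(x)}\,dx\\
&=\lambda^{-\alpha-\frac32}\bigl(v_0'(1)^{\alpha+1}c_\Psi+o(1)\bigr).
\end{split}
\end{equation*}
Going back to~\eqref{fS2}, we conclude that
\begin{equation*}
\lim_{\lambda\to\infty}i\lambda^\beta\Lambda=v_0'(1)^{\alpha+1}c_\Psi.
\end{equation*}
This limit is not $0$ by~\eqref{fPsi}, which contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{eC1}$]
Since $H^{\frac12}(\R^N)\hookrightarrow L^{\frac{2N}{N-1}}(\R^N)$, Lemma~\ref{eDefect} shows in all three cases that a solution $u\in X$ has no defect at the origin. By Theorem~\ref{eT1}, $u$ is not radial. The functions $u(t,Ox)$, $O\in SO(N)$, are solutions in $X$ with the same initial value. They form a connected subset of $L^2((0,T)\times\R^N)$ which has more than one point, and is therefore uncountable.
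\end{proof}

\begin{rem}
The proof uses the equation only in $\{0<|x|<1+4\delta\}$. Thus the conclusion of Theorem~\ref{eT1} cannot be avoided by modifying the equation, or by imposing boundary conditions, outside a neighborhood of the closed unit ball. On the other hand, the focusing sign is essential in~\eqref{fY}.
\end{rem}

\section{Non-existence below the scaling exponent} \label{sScal}

In this section the incoming waves are placed directly in the initial value. We apply Lemma~\ref{eMor} with a weight concentrated near the origin.

\begin{proof}[Proof of Theorem~$\ref{eT2}$]
Let $\varphi\in C^\infty_\Comp((1,2))$ be real and nonzero, let $R_k=e^{-k!}$, and set
\begin{equation*}
u_0(x)=\sum_{k\ge2}R_k^{-\frac2\alpha}\varphi\Bigl(\frac r{R_k}\Bigr)e^{-ikr/R_k}.
\end{equation*}
The terms have disjoint supports, and for $s\ge0$ the $H^s$ norm of the $k$-th term is at most $Ck^sR_k^{s_c-s}$. Hence $u_0\in H^s(\R^N)$ for all $s<s_c$. Suppose that $u$ is a radial solution on $(0,T)$ with no defect at the origin. The constants below may depend on $u$, but not on $k$.

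Let $k$ be large, $R=R_k$, $\ell=R_{k-1}=R^{1/k}$ and $m=N-3$. We apply Lemma~\ref{eMor} with $w=u$, $h=0$ and
\begin{equation*}
a(r)=(R+r)^{-m}\vartheta(r/\ell)^2,
\end{equation*}
where $\vartheta\ge0$ is smooth, $\vartheta=1$ on $[0,\frac12]$ and $\vartheta=0$ on $[1,\infty)$. Then $y'=P$. For $r<\frac\ell2$, we have $b=m(R+r)^{-m-1}$, and so
\begin{equation*}
a''=\frac{m+1}m\,\frac{b^2}a,\qquad b'+\frac{N-1}rb\ge\frac br,\qquad|b'''|\le C\frac b{r^3}.
\end{equation*}
By~\eqref{fY},
\begin{equation*}
\int_{r<\ell/2}\Nn_b(u)\ge-C\int(R+r)^{-m-1}r^{-3-\frac4\alpha}\ge-CR^{-1-\frac4\alpha}.
\end{equation*}
For $r\ge\frac\ell2$, the quantities $|u|$, $b^2/a$ and the derivatives of $a$ of order at most $4$ are all bounded by a fixed negative power of $\ell$. The contribution of this region to the integrals in~\eqref{fM2}, and to $\int\frac{b^2}a|\Dr u|^2$, is thus $O(R^{-1})$ for $k$ large. Since $P^2\le4y\int\frac{b^2}a|\Dr u|^2$, we deduce that
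\begin{equation} \label{fC}
P'\ge\Bigl(1+\frac1m\Bigr)\frac{P^2}y-C_1R^{-1-\frac4\alpha}
\end{equation}
as long as $y>0$.

The terms of $u_0$ of index $j<k$ vanish on the support of $a$, and those of index $j\ge k$ give positive contributions to $P(0)$. Therefore,
\begin{equation*}
0<y(0)\le CR^{3-\frac4\alpha},\qquad P(0)\ge ckR^{1-\frac4\alpha}.
\end{equation*}
If $k$ is large, the conditions
\begin{equation} \label{fC2}
P>0,\qquad\frac{P^2}y>2mC_1R^{-1-\frac4\alpha}
\end{equation}
are thus satisfied at $t=0$. While they hold, $y$ is increasing and, by~\eqref{fC}, $Py^{-1-\frac1{2m}}$ is nondecreasing. Hence $P^2/y$ is nondecreasing, and~\eqref{fC2} holds on all of $[0,T]$. It follows that the positive function $y^{-\frac1{2m}}$ is concave on $[0,T]$, which implies
\begin{equation*}
T\le\frac{2m\,y(0)}{P(0)}\le CR_k^2.
\end{equation*}
Letting $k\to\infty$, we reach a contradiction. The last statement of the theorem is proved like Corollary~\ref{eC1}.
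\end{proof}

\appendix

\section{Formal solutions away from the simple zero} \label{sApp}

Under assumption~\eqref{eT1:2} of Theorem~\ref{eT1}, the equation can be solved to any order in $t$ inside the unit ball. We give the details, since $u_0$ is allowed to vanish there.

\begin{lem} \label{eFormal}
Let $u_0\in C^\infty(B_1)$ be radial and satisfy assumption~\eqref{eT1:2} of Theorem~$\ref{eT1}$, and let $J\ge1$ be an integer. There exist radial functions $\varphi_0=u_0,\varphi_1,\dots,\varphi_J\in C^\infty(B_1)$, which vanish wherever $u_0$ does, such that $\Phi=\sum_{j=0}^Jt^j\varphi_j$ satisfies
\begin{equation*}
|i\Phi_t+\Delta\Phi+f(\Phi)|\le Ct^J\quad\text{on }\overline{B_{r_0}}
\end{equation*}
for every $r_0<1$ and all sufficiently small $t>0$.
\end{lem}

\begin{proof}
On the open set $\Omega=\{x\in B_1;\ u_0(x)\ne0\}$, we define the $\varphi_j$ by
\begin{equation*}
(j+1)\varphi_{j+1}=i\Delta\varphi_j+\frac i{j!}\,\partial_t^j\Bigl[f\Bigl(\sum_{l\le j}t^l\varphi_l\Bigr)\Bigr]_{|t=0}.
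\end{equation*}
We claim that, for all $j$, $\gamma$ and all $\varepsilon,r_0\in(0,1)$,
\begin{equation} \label{fA1}
|\partial^\gamma\varphi_j|\le C|u_0|^{1-\varepsilon}\quad\text{on }\Omega\cap\overline{B_{r_0}}.
\end{equation}
For $j=0$, this is the assumption. Any derivative of the nonlinear term in the definition of $\varphi_{j+1}$ is a finite sum of terms $D^kf(u_0)[\,\cdot,\dots,\cdot\,]$, whose $k$ arguments are derivatives of $\varphi_0,\dots,\varphi_j$. Since $|D^kf(z)|\le C|z|^{\alpha+1-k}$, the induction hypothesis bounds such a term by $C|u_0|^{\alpha+1-k\varepsilon}$ for every $\varepsilon\in(0,1)$. This proves~\eqref{fA1}. Moreover, all the derivatives of $u_0$ vanish on $B_1\setminus\Omega$. By~\eqref{fA1}, every $\partial^\gamma\varphi_j$ then vanishes to infinite order at the points of $B_1\cap\partial\Omega$. The extension of $\varphi_j$ by $0$ is therefore smooth in $B_1$.

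Let $E=i\Phi_t+\Delta\Phi+f(\Phi)$, and fix $x\in\overline{B_{r_0}}$ and $t>0$ small. If $|u_0(x)|<t^{2J}$, then~\eqref{fA1} gives $|E(t,x)|\le C|u_0(x)|^{1/2}\le Ct^J$. If $|u_0(x)|\ge t^{2J}$, we apply~\eqref{fA1} with $\varepsilon=\frac1{4J}$. For $0\le t'\le t$, we obtain
\begin{equation*}
|\Phi(t',x)-u_0(x)|\le Ct|u_0(x)|^{1-\varepsilon}\le Ct^{\frac12}|u_0(x)|\le\frac12|u_0(x)|.
\end{equation*}
Hence $E(\cdot,x)$ is smooth on $[0,t]$, and on this interval
\begin{equation*}
|\partial_t^JE|\le C+C\sum_{k=1}^J|u_0(x)|^{\alpha+1-k\varepsilon}\le C.
\end{equation*}
By construction, $\partial_t^jE(0,x)=0$ for $j<J$. The result follows from Taylor's formula.
\end{proof}

\end{document}
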